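\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\gn}{\mathsf n}
\newcommand{\hk}{\mathsf p}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp orders of averaging]{Sharp orders of averaging for fully coupled multi-scale McKean--Vlasov systems: the symmetrization method}
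\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of convergence in the averaging principle for slow--fast systems that are coupled through both components and both laws, when the coefficients are $\alpha$-H\"older in the slow variables, $0<\alpha\le1$. Hou, Li and Xie identified the limit and obtained the weak and strong order $\alpha/2$. We prove that the weak order is $\alpha$, both for the slow law and for the joint law, and that the strong order is $\min\{\alpha,1/2\}$, in every $L^q$ and for the supremum over time. One example shows that all these orders are optimal. For $\alpha<1$ they appear to be new even for It\^o equations without dependence on the laws. The gain comes from a cancellation: the leading error is almost antisymmetric in two successive positions of the slow process, while the joint law of these positions is almost symmetric.
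\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the following system in $\R^{d_1}\times\R^{d_2}$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dif X^\eps_t&=b(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t+\sigma(X^\eps_t,\cL_{X^\eps_t},\cL_{Y^\eps_t})\dif W^1_t,\\
\dif Y^\eps_t&=\frac1\eps F(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t+\frac1{\sqrt\eps}G(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif W^2_t,
\end{aligned}\right.
\end{equation}
with $(X^\eps_0,Y^\eps_0)=(\xi,\eta)$. Here $0<\eps\le1$, the Brownian motions $W^1,W^2$ are independent, and $\cL_X$ is the law of $X$. The question is how fast \eqref{sys} approaches its averaged limit when the coefficients are only H\"older continuous.

Averaging for It\^o equations goes back to Khasminskii \cite{Kh}, and rates are usually derived from the Poisson equation with a parameter \cite{PV}. For coefficients that are $\alpha$-H\"older in the slow variable, R\"ockner, Sun and Xie \cite{RSX} obtained the weak order $(\alpha/2)\wedge1$ and the strong order $(\alpha\wedge1)/2$; see also \cite{RX}. Hou, Li and Xie \cite{HLX} found the limit of the non-linear system \eqref{sys}. They proved the same orders for it, together with a rate for the law of the fast motion. Their Theorem~1.3 is the result that we improve.

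Several later works are related. Aleksian and Ottobre \cite{AO} obtain the same type of limit for smooth drifts and constant diffusion coefficients. Hong, Hu, Liu and Yang \cite{HHLY} allow super-linear kernels in a small noise regime, with fast coefficients that do not depend on the slow position. Non-autonomous and forward--backward mean-field systems are treated in \cite{XQ,SWY}, and uniform-in-time estimates for It\^o equations in \cite{XZ}. The closest result to our case $\alpha=1$ is due to Anugu and Borkar \cite{AB}. They obtain weak order one for It\^o equations with Lipschitz coefficients, assuming that $\nabla_yG$ is Lipschitz in $x$ and that the test functions are in $C_b^{2+\theta}$. For $\alpha<1$ we know of no earlier order better than $\alpha/2$ when the fast coefficients depend on the slow position.

The contributions of this paper are the following.

\smallskip
{\bf (i) The weak order is $\alpha$.} This holds at every positive time, for the slow law and for the joint law, with H\"older test functions. In particular, Lipschitz dependence on the slow variables already gives order one, with no logarithmic loss.

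\smallskip
{\bf (ii) The strong order is $\alpha\wedge\frac12$.} The order $1/2$ of the smooth theory is therefore reached at $\alpha=1/2$.

\smallskip
{\bf (iii) These orders are optimal} for every $\alpha\in(0,1]$.

\smallskip
{\bf (iv) No derivatives in the measure variables are required.} Lipschitz continuity in dual H\"older metrics replaces the two linear functional derivatives used in \cite{HLX}.

\subsection{A formal computation: why the order doubles}\label{formal}

This subsection is only motivation. Suppose that the fast drift is $\Phi(x)-y$, with $\Phi$ of class $C^\alpha$. Up to a centred noise, $Y_t$ is then an average of $\Phi(X_{t-\tau})$ over delays $\tau$ of order $\eps$. The lag $\Phi(X_t)-\Phi(X_{t-\tau})$ has size $\eps^{\alpha/2}$, which explains the known order. However, if the pair $(X_{t-\tau},X_t)$ were exchangeable, then for $\phi\in C^\alpha$ we would have
\[
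\E\big[\phi(X_t)\big(\Phi(X_t)-\Phi(X_{t-\tau})\big)\big]
=\tfrac12\E\big[\big(\phi(X_t)-\phi(X_{t-\tau})\big)\big(\Phi(X_t)-\Phi(X_{t-\tau})\big)\big]=O(\eps^\alpha).
\]
For $\phi=\Phi$ the integrand is a square, so no further cancellation is possible. The pair is not exchangeable in general. But the non-degenerate slow noise makes it so up to an error $\eps^{\alpha/2}$, and this is enough.

\subsection{Main results: sharp orders for the entire system}

The norms and metrics used here are defined at the end of this section. Throughout, $\xi$ is square integrable and $\eta$ has finite moments of all orders. We fix $\alpha\in(0,1]$, $\beta\in(0,1)$, $p,K\ge1$ and $\kappa\in[0,1]$.

\begin{description}
\item[(H$_1$)] For each $q\ge2$ there are $c_q>c_q'\ge0$ and $c_q''\ge0$ such that, for all arguments,
\[
2y\cdot F(x,\mu,y,\nu)+(q-1)\|G(x,\mu,y,\nu)\|^2\le-c_q|y|^2+c_q'\nu(|\cdot|^2)+c_q''.
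\]
\end{description}
Put $R_0=\max\{\E|\eta|^2,c_2''/(c_2-c_2')\}$. Let $\sN$ be the set of probability measures on $\R^{d_2}$ with all moments finite and $\nu(|\cdot|^2)\le R_0$. The next two conditions are imposed for all $x,x',y$, all $\mu,\mu'\in\sP_2(\R^{d_1})$ and all $\nu,\nu'\in\sN$.

\begin{description}
\item[(H$_2$)] $\sigma\sigma^*(x,\mu,\nu)\ge K^{-1}I$ and $GG^*(x,\mu,y,\nu)\ge K^{-1}\jb y^{-p}I$.
\item[(H$_3$)] Each $f\in\{b,\sigma,F,G\}$ satisfies $|f(x,\mu,\cdot,\nu)|_{\beta,p}\le K$ and
\[
|f(x,\mu,\cdot,\nu)-f(x',\mu',\cdot,\nu')|_{0,p}\le K\big(|x-x'|^\alpha+\rho_\alpha(\mu,\mu')\big)+K_f\,\rho_{\beta,p}(\nu,\nu'),
\]
where $K_b=K_\sigma=K$ and $K_F=K_G=\kappa$.
\end{description}
By the \emph{data} we mean $d_1,d_2,\alpha,\beta,p,K$, the constants in (H$_1$) and the moments of $\eta$. The hypotheses remain true when $\alpha$ is decreased, provided that $K$ is multiplied by an absolute constant.

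The limit is the one found in \cite{HLX}. For $\nu\in\sN$, let $\zeta^{x,\mu,\nu}$ be the invariant measure of
\[
\dif Y_r=F(x,\mu,Y_r,\nu)\dif r+G(x,\mu,Y_r,\nu)\dif W_r .
\]
Let $\nu^\mu\in\sN$ solve
\begin{equation}\label{fix}
\nu^\mu=\int\zeta^{x,\mu,\nu^\mu}\mu(\mathrm dx),
\end{equation}
and write $\zeta^{x,\mu}=\zeta^{x,\mu,\nu^\mu}$. The averaged equation is
\begin{equation}\label{ave}
\dif\bar X_t=\bar b(\bar X_t,\cL_{\bar X_t})\dif t+\bar\sigma(\bar X_t,\cL_{\bar X_t})\dif W^1_t,\qquad\bar X_0=\xi,
\end{equation}
where
\[
\bar b(x,\mu)=\int b(x,\mu,y,\nu^\mu)\zeta^{x,\mu}(\mathrm dy),\qquad\bar\sigma(x,\mu)=\sigma(x,\mu,\nu^\mu).
\]
We set $\bar\mu_t=\cL_{\bar X_t}$, $\bar\nu_t=\nu^{\bar\mu_t}$ and $\bar m_t(\mathrm dx,\mathrm dy)=\bar\mu_t(\mathrm dx)\zeta^{x,\bar\mu_t}(\mathrm dy)$.

A \emph{solution} of \eqref{sys} means any weak solution whose second moments are locally bounded in time. Its uniqueness is not used. For well-posedness under the hypotheses of \cite{HLX}, see Remark 1.4 there.

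\begin{theorem}\label{main}
Assume {\rm(H$_1$)--(H$_3$)}. There is $\kappa_0>0$, depending only on the data, such that the following holds if $\kappa\le\kappa_0$. Equation \eqref{fix} has a unique solution in $\sN$, and \eqref{ave} is weakly well posed. Moreover, for every $T>0$, $\eps\in(0,1]$, $t\in[0,T]$ and every solution of \eqref{sys}:

\smallskip\noindent
(i) (law of the slow process)
\begin{equation}\label{es1}
\rho_\alpha(\cL_{X^\eps_t},\bar\mu_t)\le C_T\big(\eps^\alpha+\eps\,(t+\eps)^{\frac\alpha2-1}\big);
\end{equation}

\noindent
(ii) (joint law) for all $\theta\in(0,1)$ and $q\ge0$,
\begin{equation}\label{es2}
\rho_{\theta,q}(\cL_{Y^\eps_t},\bar\nu_t)\le\rho_{\alpha,\theta,q}(\cL_{(X^\eps_t,Y^\eps_t)},\bar m_t)\le C_T\,\eps^\alpha(t+\eps)^{-\frac\alpha2}+C\e^{-\gamma t/\eps};
\end{equation}

\noindent
(iii) (strong convergence) if in addition $\sigma$ is Lipschitz in $x$, uniformly in $\mu$ and in $\nu\in\sN$, then for every $q\ge1$,
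\begin{equation}\label{es3}
\Big(\E\sup_{t\le T}|X^\eps_t-\bar X_t|^q\Big)^{1/q}\le C_T\,\eps^{\alpha\wedge\frac12}.
\end{equation}
The constants may depend on $\theta$, $q$ and, in (iii), on the Lipschitz constant of $\sigma$. They do not depend on $\eps$ or $t$, and $C,\gamma>0$ do not depend on $T$.
\end{theorem}

\begin{theorem}\label{sharp}
For each $\alpha\in(0,1]$ there is a system \eqref{sys} with $d_1=2$, $d_2=1$, $\sigma=I$, $G=1$ and no dependence on the laws, which satisfies {\rm(H$_1$)--(H$_3$)} and has the following property. For each $t>0$ there is $c>0$ such that, for all small $\eps$ and for $\phi(x)=\sin x_2$,
\[
\E\phi(X^\eps_t)-\E\phi(\bar X_t)\ge c\,\eps^\alpha,\qquad
\bar\nu_t(|\cdot|^2)-\E|Y^\eps_t|^2\ge c\,\eps^\alpha,\qquad
\|X^\eps_t-\bar X_t\|_{L^2}\ge c\,\eps^{\alpha\wedge\frac12}.
\]
\end{theorem}

\begin{remark}
(i) \emph{The hypotheses.} Conditions (H$_1$) and (H$_2$) are those of \cite{HLX}, and high moments of $\eta$ enter the proofs there as well. The coefficients in \cite{HLX} have linear functional derivatives that are H\"older in the extra variable. Integrating the first derivative along a segment gives Lipschitz continuity in $\rho_\alpha$ and $\rho_{\beta,p}$. The same applies to the non-linear test functionals of \cite{HLX}, so \eqref{es1} and \eqref{es2} cover them.

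The smallness condition in \cite{HLX} is a Lipschitz bound for $F$ and $G$ in weighted total variation, with a small constant $\kappa'$. Apply it to $(1-s)\nu+s\delta_z$ and $(1-s)\nu+s\delta_0$, and let $s\downarrow0$. This shows that $g(z)=\frac{\delta F}{\delta\nu}(z)-\frac{\delta F}{\delta\nu}(0)$ satisfies $|g|_{0,p}\le C\kappa'$, and likewise for $G$. Since $|g|_{\beta/2,p}^2\le C|g|_{0,p}|g|_{\beta,p}$, condition (H$_3$) holds with $\beta/2$ in place of $\beta$ and with $\kappa=C\sqrt{\kappa'}$. Neither paper computes the smallness threshold.

(ii) \emph{The rates.} For $\alpha\le1$, the bounds in \cite[Theorem 1.3]{HLX} are $\eps^{\alpha/2}$ for the slow law, $\eps^{\alpha/2}+\e^{-\gamma t/\eps}$ for the fast law, and $\eps^{\alpha/2}$ for $\|X^\eps_t-\bar X_t\|_{L^2}$. Theorem \ref{main} implies all three on the whole of $[0,T]$. For coefficients of regularity $\alpha\in(1,2)$, Theorem \ref{main} with exponent $1$ raises the weak order from $\alpha/2$ to $1$ at each positive time. In that range we claim no improvement as $t\downarrow0$.

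(iii) \emph{The initial layer.} The second term in \eqref{es1} is also necessary. Take $d_1=d_2=1$, $b=0$, $F=-y$, $G=1$, $\xi=0$, $\eta=1$ and $\sigma^2=1+\min\{1,|\int y\,\nu(\mathrm dy)|\}$. Then $X^\eps_t$ and $\bar X_t$ are centred Gaussian with variances $t+\eps(1-\e^{-t/\eps})$ and $t$. Testing with $|x|^\alpha\wedge1$ gives an error of at least $c\,\eps\,t^{\alpha/2-1}$ for $\eps\le t\le1$. Thus the size $\eps^{\alpha/2}$ does occur, but only at times of order $\eps$.
\end{remark}

Section \ref{idea} outlines the proof. Sections \ref{fast} and \ref{slow} contain the estimates for the frozen fast motion and for the slow process. Section \ref{nonaut} combines them for a non-autonomous system. Theorem \ref{main} is proved in Section \ref{nonlin}, and Theorem \ref{sharp} in Section \ref{lower}.

\medskip\noindent{\bf Notations.}
We write $\jb y=1+|y|$, $\mu(\phi)=\int\phi\dif\mu$, $A:B=\operatorname{Tr}(AB)$ and $\|\mu\|_{\TV}=\sup_{|\phi|\le1}\mu(\phi)$. The set $\sP_2$ consists of the probability measures with finite second moment. For $\phi$ on $\R^{d_1}$, $g$ on $\R^{d_2}$, $f$ on $\R^{d_1}\times\R^{d_2}$ and $\theta\in(0,1)$, put
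\begin{gather*}
\|\phi\|_\alpha=\|\phi\|_\infty+\sup_{x\ne z}\frac{|\phi(x)-\phi(z)|}{|x-z|^\alpha},\qquad|g|_{0,q}=\sup_y\frac{|g(y)|}{\jb y^q},\\
|g|_{\theta,q}=|g|_{0,q}+\sup_{0<|y-y'|\le1}\frac{|g(y)-g(y')|}{\jb y^q|y-y'|^\theta},\qquad\|f\|_{0,q}=\sup_x|f(x,\cdot)|_{0,q},\\
\|f\|_{\theta,q}=\sup_x|f(x,\cdot)|_{\theta,q},\qquad
\|f\|_{\alpha,\theta,q}=\|f\|_{\theta,q}+\sup_{x\ne z}\frac{|f(x,\cdot)-f(z,\cdot)|_{0,q}}{|x-z|^\alpha}.
\end{gather*}
No mixed differences in $(x,y)$ are involved. The metrics $\rho_\alpha$, $\rho_{\theta,q}$ and $\rho_{\alpha,\theta,q}$ are dual to $\|\cdot\|_\alpha$, $|\cdot|_{\theta,q}$ and $\|\cdot\|_{\alpha,\theta,q}$. For instance, $\rho_\alpha(\mu,\mu')=\sup\{|(\mu-\mu')(\phi)|:\|\phi\|_\alpha\le1\}$.

The constants $C$, $c$, $\gamma$ and the exponents $q'$, $N$ depend only on the data and on the indices of the norms in use. Unless they are fixed explicitly, $C,q',N$ may increase and $c,\gamma>0$ may decrease from line to line. A constant $C_T$ may also depend on $T$.

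\section{Idea of method: the symmetrization argument}\label{idea}

\noindent{\bf Step 1.} As in \cite{HLX}, we regard the laws in \eqref{sys} as given functions of time. Let $f(x,y)$ have mean zero under the frozen equilibria. To estimate $\E f(X_t,Y_t)$, we apply It\^o's formula to a parametrix in the sense of Levi. It is the product of a Gaussian kernel in $x$ and the fast semigroup in $y$, both frozen at the terminal slow position. This gives a bound of order $\eps^{\alpha/2}$ that uses no H\"older regularity of $f$ in $x$.

\smallskip\noindent{\bf Step 2.} The remainder of the parametrix has size $\eps^{\alpha/2}$. We apply Step 1 to its centred part, which therefore contributes $\eps^\alpha$. The main term of its averaged part is an integral of an almost antisymmetric kernel (Lemma \ref{anti}). Exchanging the two slow positions, as in Subsection \ref{formal}, gains another factor $\eps^{\alpha/2}$, provided that the slow density is $\alpha$-H\"older in $L^1$ at the scale $\sqrt\eps$.

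\smallskip\noindent{\bf Step 3.} We prove this regularity by a one-step Gaussian approximation in the spirit of \cite{FP,DF}, followed by an iteration over scales of Campanato type. The case $\alpha=1$ needs an energy estimate in addition. The dependence on the laws is then handled by two coupled Volterra inequalities, similar to those in \cite[Section 6]{HLX}.

\smallskip\noindent{\bf Step 4.} Following \cite{RSX,HLX}, Zvonkin's transformation reduces the strong error to a centred additive functional. We bound it by a conditional form of Step 2 and a dyadic martingale decomposition of the kind used in \cite{PU,Le}. For the Euler scheme, gains of this nature from non-degenerate noise are known, see \cite{BDG}.

\section{Estimates for the frozen semigroups}\label{fast}

Let $\mathfrak F$ be the class of pairs $(F,G)$ of functions of $y$ such that $|F|_{\beta,p},|G|_{\beta,p}\le K$, $GG^*\ge K^{-1}\jb y^{-p}I$ and
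\[
2y\cdot F+(q-1)\|G\|^2\le-c_q|y|^2+c_q'R_0+c_q''\qquad\text{for all }q\ge2 .
\]
The operator $\sL=\frac12GG^*:\nabla^2+F\cdot\nabla$ satisfies $\sL|y|^q\le-c|y|^q+C$. Its martingale problem is therefore well posed \cite[Chapter 10]{SV}. We denote its semigroup by $P_r$. A dot means $\partial_r$.

\subsection{Smoothing and stability}

Estimates of the following type are standard in this subject, compare \cite{PV,HLX}. We include proofs because we need uniformity over $\mathfrak F$.

\begin{lemma}\label{semi}
Each $(F,G)\in\mathfrak F$ has a unique invariant probability measure $\zeta$. It belongs to $\sN$, and its moments are bounded uniformly over $\mathfrak F$. For $q\ge0$, $\theta,\theta'\in[0,\beta]$, continuous $g$ and $r>0$,
\begin{align}
|P_rg-\zeta(g)|_{\theta',q'}&\le Cr^{-\theta'/2}\e^{-\gamma r}|g|_{0,q},\label{P0}\\
|\nabla P_rg|_{\theta',q'}+|\nabla^2P_rg|_{\theta',q'}+|\dot P_rg|_{\theta',q'}&\le Cr^{\frac{\theta-\theta'}2-1}\e^{-\gamma r}|g|_{\theta,q}.\label{P2}
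\end{align}
\end{lemma}

\begin{proof}
The function $u(r,y)=P_rg(y)$ is a classical solution of $\dot u=\sL u$. This follows by solving Cauchy--Dirichlet problems on increasing balls and using interior estimates. The Harnack inequality \cite{KS} gives $P_2(y,\cdot)\ge c_RP_1(0,\cdot)$ for $|y|\le R$, with $c_R>0$ uniform over $\mathfrak F$. Together with the Lyapunov function $|y|^q$, this verifies the hypotheses of Harris' theorem \cite{HM}. Hence $\zeta$ exists and is unique, and
\begin{equation}\label{harris}
|P_rg-\zeta(g)|_{0,q}\le C\e^{-\gamma r}|g|_{0,q},\qquad q\ge2 .
\end{equation}
The Lyapunov inequalities bound the moments of $\zeta$. In particular $\zeta(|\cdot|^2)\le(c_2'R_0+c_2'')/c_2\le R_0$.

Fix $r$ and $y_0$. Put $S=(GG^*(y_0))^{1/2}$ and $\ell=c\jb{y_0}^{-N}(r\wedge1)^{1/2}$, and note that $\|S\|+\|S^{-1}\|\le C\jb{y_0}^p$. On $(-1,0]\times B_1$, the function $\tilde u(s,y)=u(r+\ell^2s,y_0+\ell Sy)$ solves the equation with diffusion matrix $S^{-1}GG^*(y_0+\ell Sy)S^{-1}$ and drift $\ell S^{-1}F(y_0+\ell Sy)$. If $N$ is large and $c$ is small, this matrix lies between $I/2$ and $2I$, both coefficients have $C^\beta$ norm at most $C$, and $\ell^2(2+\|S\|^2)\le r\wedge1$. The interior Schauder estimate \cite[Chapter IV, \S10]{LSU} gives, for any constant $\lambda$,
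\[
\|\tilde u(0,\cdot)-\lambda\|_{C^{2+\beta}(B_{1/2})}\le C\sup_{(-1,0]\times B_1}|\tilde u-\lambda|.
\]
For $\lambda=\zeta(g)$, the right side is at most $C\jb{y_0}^{q'}\e^{-\gamma r}|g|_{0,q}$ by \eqref{harris}. For $r\le1$ and $\lambda=g(y_0)$, it is at most $C\jb{y_0}^{q'}r^{\theta/2}|g|_{\theta,q}$. Indeed, the diffusion started at $y$ satisfies $\E|Y_s-y|^2\le C\jb y^{2p}s$ for $s\le1$.

Undoing the change of variables costs a factor $C\jb{y_0}^{N+p}(r\wedge1)^{-1/2}$ per order of differentiation. H\"older quotients for pairs of points outside the resulting neighbourhood of $y_0$ are controlled by the supremum bounds. This proves \eqref{P0} and the bounds for the spatial derivatives in \eqref{P2}. Finally, $\dot u=\sL u$.
\end{proof}

If $g\in C^2$ and its derivatives have polynomial growth, It\^o's formula gives
\begin{equation}\label{dynkin}
\dot P_rg=P_r\sL g,\qquad\zeta(\sL g)=0 .
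\end{equation}

\begin{lemma}\label{stab}
Let $(F,G),(\tilde F,\tilde G)\in\mathfrak F$ and $\delta=|F-\tilde F|_{0,p}+|G-\tilde G|_{0,p}$. For $\theta\in(0,\beta]$,
\[
\sup_{r\ge0}|(P_r-\tilde P_r)g|_{\theta,q'}+|(\zeta-\tilde\zeta)(g)|\le C\delta|g|_{\theta,q}.
\]
\end{lemma}

\begin{proof}
For $u\in C^2$ we have
\begin{equation}\label{dL}
|(\sL-\tilde\sL)u|_{0,q+2p}\le C\delta\big(|\nabla u|_{0,q}+|\nabla^2u|_{0,q}\big).
\end{equation}
By It\^o's formula, $(P_r-\tilde P_r)g=\int_0^r\tilde P_{r-s}(\sL-\tilde\sL)P_sg\dif s$. By \eqref{P0}, \eqref{dL} and \eqref{P2}, its $|\cdot|_{\theta,q'}$ norm is at most
\[
C\delta|g|_{\theta,q}\int_0^r\big(1+(r-s)^{-\theta/2}\big)s^{\theta/2-1}\e^{-\gamma s}\dif s\le C\delta|g|_{\theta,q}.
\]
Let $r\to\infty$ to obtain the bound for the invariant measures.
\end{proof}

\subsection{An almost antisymmetric kernel}

A \emph{reference family} is a family $(F^x,G^x)\in\mathfrak F$, $x\in\R^{d_1}$, such that
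\[
|F^x-F^z|_{0,p}+|G^x-G^z|_{0,p}\le2K|x-z|^\alpha .
\]
We write $\sL^x,P^x_r,\zeta^x$ for the associated objects and put $\Pi f(x)=\zeta^x(f(x,\cdot))$. We call $f$ \emph{centred} if $\Pi f=0$. By Lemma \ref{stab},
\begin{equation}\label{Pi}
\|\Pi f\|_\alpha\le C\|f\|_{\alpha,\theta,q}.
\end{equation}

\begin{lemma}\label{anti}
Let $\theta\in(0,\beta]$, and let $f$ be centred with $\|f\|_{\alpha,\theta,q}\le1$. Put
\[
w^x_r=P^x_rf(x,\cdot),\qquad H_r(x,z)=(\zeta^z-\zeta^x)(\dot w^z_r).
\]
Then
\begin{align}
|w^z_r-w^x_r|_{0,q'}&\le C\e^{-\gamma r}|x-z|^\alpha,\label{wx}\\
|H_r(x,z)|&\le Cr^{-1}\e^{-\gamma r}|x-z|^\alpha,\label{H1}\\
|H_r(x,z)+H_r(z,x)|&\le Cr^{-1-\theta/2}\e^{-\gamma r}|x-z|^{2\alpha}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{P2}, $|\dot w^z_r|_{\theta,q'}\le Cr^{-1}\e^{-\gamma r}$. So \eqref{H1} follows from Lemma \ref{stab}. Writing
\[
w^z_r-w^x_r=(P^z_r-P^x_r)f(z,\cdot)+P^x_r\big(f(z,\cdot)-f(x,\cdot)\big),
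\]
we obtain \eqref{wx} without the exponential factor.

The semigroup property and \eqref{dynkin} give the identity
\[
\dot w^z_{2r}-\dot w^x_{2r}=\dot P^x_r(w^z_r-w^x_r)+(P^z_r-P^x_r)\dot w^z_r+P^x_r(\sL^z-\sL^x)w^z_r .
\]
For the first term use \eqref{P2} with indices $(0,\theta)$ and the bound just proved. For the second use Lemma \ref{stab}. For the third use \eqref{P0}, \eqref{dL} and \eqref{P2}. The result is
\begin{equation}\label{dotw}
|\dot w^z_r-\dot w^x_r|_{\theta,q'}\le Cr^{-1-\theta/2}\e^{-\gamma r}|x-z|^\alpha .
\end{equation}
Since $f$ is centred, $w^x_r\to0$ as $r\to\infty$. Integrating \eqref{dotw} over $[r,\infty)$ gives \eqref{wx} for $r\ge1$. Finally,
\[
H_r(x,z)+H_r(z,x)=(\zeta^z-\zeta^x)(\dot w^z_r-\dot w^x_r),
\]
so \eqref{H2} follows from \eqref{dotw} and Lemma \ref{stab}.
\end{proof}

\section{Regularity and approximate symmetry of the slow law}\label{slow}

In this section $X$ is a continuous adapted process with
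\begin{equation}\label{X}
\dif X_t=B_t\dif t+\sigma(t,X_t)\dif W^1_t,\qquad\mu_t=\cL_{X_t}.
\end{equation}
Here $B$ is progressively measurable, $\sigma$ is continuous, $\|\sigma(t,\cdot)\|_\alpha\le2K$ and $a=\sigma\sigma^*\ge K^{-1}I$. A density is denoted by the same letter as its measure. For a probability measure $\mu$, put
\[
\omega(\mu,\ell)=\sup_{|h|\le\ell}\|\mu*\delta_h-\mu\|_{\TV}.
\]
Then $\omega\le2$, and the triangle inequality gives
\begin{equation}\label{sub}
\omega(\mu,\lambda\ell)\le(1+\lambda)\,\omega(\mu,\ell),\qquad\lambda>0 .
\end{equation}

Let $\gn(A,\cdot)$ be the centred Gaussian density with covariance $A$, and let $\Gamma_\tau(u)=\tau^{-d_1/2}\e^{-c|u|^2/\tau}$. For $s<t$ and $\tau=t-s$, define
\[
A_{s,t}(z)=\int_s^ta(u,z)\dif u,\qquad Z_{s,t}(x,z)=\gn(A_{s,t}(z),x-z).
\]
For $j=0,1,2$, direct differentiation gives
\begin{equation}\label{gauss}
\begin{aligned}
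|\nabla^j\gn(A_{s,t}(z),u)|&\le C\tau^{-j/2}\Gamma_\tau(u),\\
|\nabla^j\gn(A_{s,t}(z),u)-\nabla^j\gn(A_{s,t}(z'),u)|&\le C|z-z'|^\alpha\tau^{-j/2}\Gamma_\tau(u).
\end{aligned}
\end{equation}
Hence the kernel $\cE_{s,t}=(\partial_s+\frac12a(s,x):\nabla_x^2)Z_{s,t}$ satisfies
\begin{equation}\label{E}
|\cE_{s,t}(x,z)|=\tfrac12\big|(a(s,x)-a(s,z)):\nabla^2_xZ_{s,t}(x,z)\big|\le C\tau^{\frac\alpha2-1}\Gamma_\tau(x-z).
\end{equation}
Also, $Z_{s,t}(x,z)\dif z$ is an approximate identity as $s\uparrow t$.

\subsection{The H\"older case}

\begin{lemma}\label{besov}
Suppose that $\sup_{t\le T}\E|B_t|\le M$, where $M\ge1$. Then $\mu_t$ has a density for $t\in(0,T]$. If $\alpha<1$, then
\[
\omega(\mu_t,\ell)\le C_TM\ell^\alpha t^{-\alpha/2},\qquad\ell>0 .
\]
\end{lemma}

\begin{proof}
Let $0<s<t$ and $\tilde\mu(z)=\int Z_{s,t}(x,z)\mu_s(\mathrm dx)$. For $\phi\in C_b$, apply It\^o's formula to $\int Z_{u,t}(X_u,z)\phi(z)\dif z$, $u\in[s,t)$. By \eqref{gauss} and \eqref{E},
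\[
\|\mu_t-\tilde\mu\|_{\TV}\le C(\tau^{\alpha/2}+M\tau^{1/2})\le C_TM\tau^{\alpha/2}.
\]
Letting $s\uparrow t$ shows that $\mu_t$ has a density.

Let $|h|\le\ell\le\sqrt\tau$. In $\tilde\mu(z+h)$, replace $A_{s,t}(z+h)$ by $A_{s,t}(z)$. By \eqref{gauss}, this costs at most $C\ell^\alpha$ in $L^1(\mathrm dz)$. What remains of $\tilde\mu(z+h)-\tilde\mu(z)$ is
\[
\int\big[\gn(A_{s,t}(z),u-h)-\gn(A_{s,t}(z),u)\big]\big(\mu_s(z+u)-\mu_s(z)\big)\dif u ,
\]
because the square bracket has integral zero in $u$. The bracket is bounded by $C\ell\tau^{-1/2}\Gamma_\tau(u)$. Using \eqref{sub}, we obtain
\begin{equation}\label{iter}
\omega(\mu_t,\ell)\le C_TM\tau^{\alpha/2}+C_*\ell\tau^{-1/2}\omega(\mu_{t-\tau},\sqrt\tau).
\end{equation}

Since $\alpha<1$, we can fix $L\ge2$ with $2^{\alpha/2}C_*L^{\alpha-1}\le\frac12$. Put $S(\ell)=\sup_{0<t\le T}t^{\alpha/2}\ell^{-\alpha}\omega(\mu_t,\ell)$. For $t\le2L^2\ell^2$ use $\omega\le2$. For larger $t$ use \eqref{iter} with $\tau=L^2\ell^2\le t/2$. This gives $S(\ell)\le C_TM+\frac12S(L\ell)$. Since $S(L^n\ell)\le2T^{\alpha/2}(L^n\ell)^{-\alpha}\to0$, iteration proves the claim.
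\end{proof}

\subsection{Symmetrization}

\begin{lemma}\label{sym}
Let $\mu$ be a probability density. Suppose that $H$ is measurable, $|H(x,z)|\le N_1|x-z|^\alpha$ and $|H(x,z)+H(z,x)|\le N_2|x-z|^{2\alpha}$. Then
\[
\Big|\iint\mu(x)Z_{s,t}(x,z)H(x,z)\dif z\dif x\Big|\le C(N_1+N_2)\tau^\alpha+CN_1\tau^{\alpha/2}\omega(\mu,\sqrt\tau).
\]
\end{lemma}

\begin{proof}
Put $m(x,z)=\mu(x)Z_{s,t}(x,z)$. Exchanging $x$ and $z$ shows that twice the integral equals
\[
\iint m(x,z)\big(H(x,z)+H(z,x)\big)\dif z\dif x+\iint\big(m(z,x)-m(x,z)\big)H(z,x)\dif z\dif x .
\]
The first term is bounded by $CN_2\tau^\alpha$. Since $\gn(A,\cdot)$ is even, \eqref{gauss} gives
\[
|m(z,x)-m(x,z)|\le C\big(|\mu(z)-\mu(x)|+\mu(x)|x-z|^\alpha\big)\Gamma_\tau(x-z).
\]
The second term is therefore bounded by $CN_1\int(\omega(\mu,|u|)+|u|^\alpha)|u|^\alpha\Gamma_\tau(u)\dif u$. Now apply \eqref{sub}.
\end{proof}

A first consequence is that the time regularity of the slow law doubles.

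\begin{lemma}\label{time}
Suppose that $|B|\le M$ and that $\omega(\mu_s,\ell)\le M\ell^\alpha s^{-\alpha/2}$ for all $s\in(0,T]$ and $\ell>0$. Then
\[
\rho_\alpha(\mu_s,\mu_t)\le C_{T,M}(t-s)^\alpha t^{-\alpha/2},\qquad0\le s<t\le T .
\]
\end{lemma}

\begin{proof}
For $s\le t/2$, it suffices to note that $\E|X_t-X_s|^\alpha\le C_{T,M}\tau^{\alpha/2}$. Let $s>t/2$ and $\|\phi\|_\alpha\le1$. It\^o's formula for $\int Z_{u,t}(X_u,z)(\phi(z)-\phi(X_s))\dif z$ gives
\begin{align*}
(\mu_t-\mu_s)(\phi)={}&\iint\mu_s(x)Z_{s,t}(x,z)(\phi(z)-\phi(x))\dif z\dif x\\
&+\int_s^t\E\int(\cE_{u,t}+B_u\cdot\nabla_xZ_{u,t})(X_u,z)\,(\phi(z)-\phi(X_s))\dif z\dif u .
\end{align*}
Lemma \ref{sym} with $N_1=1$ and $N_2=0$ bounds the first term by $C_{T,M}\tau^\alpha s^{-\alpha/2}$. In the second, $|\phi(z)-\phi(X_s)|\le|z-X_u|^\alpha+|X_u-X_s|^\alpha$. So it is bounded by $C_{T,M}\tau^{\alpha/2}\int_s^t(t-u)^{\alpha/2-1}\dif u\le C_{T,M}\tau^\alpha$.
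\end{proof}

\subsection{The Lipschitz case}

We recall a classical result \cite[Chapter IV, \S\S11--14]{LSU}. Suppose that $B_t=b(t,X_t)$, where $b$ and $\sigma$ are bounded and H\"older in $(t,x)$. Then \eqref{X} has a transition density $\hk$, which is the fundamental solution of the backward equation, and
\begin{equation}\label{LSU}
|\nabla_x^j\hk(s,x;t,z)|\le C_T\tau^{-j/2}\Gamma_\tau(x-z),\qquad j=0,1,2 .
\end{equation}
The constants depend on the coefficients only through the ellipticity and the H\"older norms. Let $u(s,x)=\int\hk(s,x;t,z)\phi(z)\dif z$. Since $\int\nabla_x^j\hk\dif z=0$ for $j=1,2$, it follows that
\begin{equation}\label{grad}
\|\nabla u(s,\cdot)\|_\alpha+\|\nabla^2u(s,\cdot)\|_\infty\le C_T\min\big\{\tau^{-1}\|\phi\|_\infty,\ \tau^{\frac\alpha2-1}\|\phi\|_\alpha\big\}.
\end{equation}

\begin{lemma}\label{lip}
Let $\alpha=1$ and $B_t=b(t,X_t)$. Suppose that $b(t,\cdot)$ is bounded by $M$ and $M$-Lipschitz, and that for $0\le s<t\le T$,
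\[
\|b(t,\cdot)-b(s,\cdot)\|_\infty+\|\sigma(t,\cdot)-\sigma(s,\cdot)\|_\infty\le M(t-s)^{3/4}t^{-3/8}.
\]
Then $\omega(\mu_t,\ell)\le C_{T,M}\,\ell\,t^{-1/2}$.
\end{lemma}

\begin{proof}
Here constants may depend on $T$ and $M$. Fix $t$ and let $L_s=\frac12a(s,\cdot):\nabla^2+b(s,\cdot)\cdot\nabla$. Let $Q_\tau$ be the time-homogeneous semigroup generated by $L_t$, and let $\hk_\tau(x,z)$ be its kernel. Take $\phi\in C_b$ with $\|\phi\|_\infty\le1$, and put $u_\tau=Q_\tau(\phi(\cdot+h)-\phi)$. We claim that
\begin{equation}\label{Q}
\|u_\tau\|_\infty\le C|h|\tau^{-1/2},\qquad0<\tau\le T .
\end{equation}

By mollification and the stability of Lipschitz SDEs, it suffices to prove this for smooth coefficients with bounded derivatives, with $C$ depending only on the ellipticity and the Lipschitz norms. By \eqref{LSU} and the backward equation, $\hk_\tau+\tau|\partial_\tau\hk_\tau|\le C\Gamma_\tau(x-z)$. In the variable $z$,
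\[
\partial_\tau\hk_\tau=\operatorname{div}\big(\tfrac12a\nabla\hk_\tau+\tilde b\,\hk_\tau\big),\qquad\tilde b_i=\tfrac12\textstyle\sum_j\partial_ja_{ij}-b_i,\quad|\tilde b|\le C .
\]
Multiply by $\chi^2\hk_\tau$, where $\chi(z)=\e^{|x-z|/\sqrt\tau}$, and integrate by parts. Young's inequality gives
\[
\int\chi^2|\nabla_z\hk_\tau|^2\dif z\le C\int\chi^2\big(\tau^{-1}\hk_\tau^2+\hk_\tau|\partial_\tau\hk_\tau|\big)\dif z\le C\tau^{-1-d_1/2}.
\]
Since $\int\chi^{-2}\dif z=C\tau^{d_1/2}$, we get $\int|\nabla_z\hk_\tau|\dif z\le C\tau^{-1/2}$. This proves \eqref{Q}.

From $u_\tau=Q_{\tau/2}u_{\tau/2}$ and \eqref{LSU}, we have $\|\nabla u_\tau\|_\infty+\|\nabla^2u_\tau\|_\infty\le C|h|\tau^{-3/2}$. It\^o's formula for $u_{t-s}(X_s)$ now yields
\begin{align*}
|\mu_t(\phi(\cdot+h)-\phi)|&\le\|u_t\|_\infty+\int_0^t\|(L_s-L_t)u_{t-s}\|_\infty\dif s\\
&\le C|h|\Big(t^{-1/2}+t^{-3/8}\int_0^t(t-s)^{-3/4}\dif s\Big)\le C|h|t^{-1/2}.\qedhere
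\end{align*}
\end{proof}

\section{Local equilibrium for non-autonomous systems}\label{nonaut}

Let $X$ be as in \eqref{X}, and let
\[
\dif Y_s=\eps^{-1}F_s\dif s+\eps^{-1/2}G_s\dif W^2_s ,
\]
where $F_s,G_s$ are progressively measurable and $|B_s|+|F_s|+\|G_s\|\le3K\jb{Y_s}^p$. Fix $t>0$ and assume that $M_N=\sup_{s\le t}\E\jb{Y_s}^N$ is finite for every $N$. Fix also a reference family and a bounded, measurable, deterministic function $D$ such that
\begin{equation}\label{D}
|F_s-F^{X_s}(Y_s)|+\|G_s-G^{X_s}(Y_s)\|\le D(s)\jb{Y_s}^p,\qquad s\le t .
\end{equation}
Put $\omega_\eps(s)=\omega(\cL_{X_s},\sqrt\eps)$ and
\[
k(r)=r^{\gamma-1}\e^{-\gamma r},\qquad\cK D(t)=\frac1\eps\int_0^tk\Big(\frac{t-s}\eps\Big)D(s)\dif s .
\]
Any function $r^{\lambda-1}\e^{-cr}$ with $\lambda,c>0$ is bounded by a multiple of $k$ once $\gamma$ is small enough. In particular, $\cK\cK D\le C\cK D$ and $\cK(\e^{-\gamma\cdot/\eps})(t)\le C\e^{-\gamma t/\eps}$, with a smaller $\gamma$ on the right.

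The following theorem is the central estimate of the paper.

\begin{theorem}\label{key}
Let $0<\theta\le\alpha\wedge\beta$ and $q\ge0$. Let $f$ be continuous and centred, with $\|f\|_{\theta,q}<\infty$. Then
\begin{equation}\label{first}
|\E f(X_t,Y_t)|\le CM_N\Big[\big(\eps^{\alpha/2}+\e^{-\gamma t/\eps}\big)\|f\|_{0,q}+\cK D(t)\,\|f\|_{\theta,q}\Big].
\end{equation}
If $\|f\|_{\alpha,\theta,q}\le1$, then
\begin{equation}\label{second}
|\E f(X_t,Y_t)|\le CM_N\Big[\eps^\alpha+\e^{-\gamma t/\eps}+\cK D(t)\Big]+C\eps^{\alpha/2}\,\cK\omega_\eps(t).
\end{equation}
The constants $C,N,\gamma$ depend only on the data, $\theta$ and $q$.
\end{theorem}

\subsection{The first order estimate}

\begin{proof}[Proof of \eqref{first}]
For $s<t$, write $\tau=t-s$ and $r=\tau/\eps$. Let $w^z_r=P^z_rf(z,\cdot)$, which is continuous in $z$ by Lemma \ref{stab}. Define
\[
v(s,x,y)=\int Z_{s,t}(x,z)\,w^z_r(y)\dif z .
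\]
By Lemma \ref{semi} and \eqref{gauss}, $v$ is of class $C^{1,2}$ for $s<t$, and its derivatives grow polynomially in $y$. Integrating \eqref{P2} gives $|w^z_r-f(z,\cdot)|_{0,q'}\le Cr^{\theta/2}\|f\|_{\theta,q}$. Hence $v(s,X_s,Y_s)\to f(X_t,Y_t)$ almost surely as $s\uparrow t$, and also in $L^1$ by the moment bounds. It\^o's formula gives
\begin{equation}\label{ito}
\E f(X_t,Y_t)=\E v(0,X_0,Y_0)+\int_0^t\big(J_1(s)+J_2(s)+\E R_s(X_s,Y_s)\big)\dif s .
\end{equation}
Here, with all functions in $J_1,J_2$ evaluated along the process,
\begin{align*}
J_1(s)&=\E[B_s\cdot\nabla_xv],\\
J_2(s)&=\eps^{-1}\E\big[(F_s-F^{X_s})\cdot\nabla_yv+\tfrac12\big(G_sG_s^*-G^{X_s}(G^{X_s})^*\big):\nabla^2_yv\big],\\
R_s(x,y)&=\int\big[\cE_{s,t}(x,z)\,w^z_r(y)+\eps^{-1}Z_{s,t}(x,z)\,(\sL^x-\sL^z)w^z_r(y)\big]\dif z .
\end{align*}
Since $f$ is centred, Lemma \ref{semi} and \eqref{gauss} imply
\begin{align}
|\E v(0,X_0,Y_0)|&\le CM_N\e^{-\gamma t/\eps}\|f\|_{0,q},\label{v0}\\
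|J_1(s)|&\le CM_N\tau^{-1/2}\e^{-\gamma r}\|f\|_{0,q},\label{J1}\\
|J_2(s)|&\le CM_N\eps^{-1}r^{\frac\theta2-1}\e^{-\gamma r}D(s)\|f\|_{\theta,q}.\label{J2}
\end{align}
By \eqref{dL} and \eqref{P2} with indices $(0,0)$,
\[
\eps^{-1}|(\sL^x-\sL^z)w^z_r|_{0,q'}\le C|x-z|^\alpha\tau^{-1}\e^{-\gamma r}\|f\|_{0,q}.
\]
Together with \eqref{E}, this gives
\begin{equation}\label{R0}
\|R_s\|_{0,q'}\le C\tau^{\frac\alpha2-1}\e^{-\gamma r}\|f\|_{0,q}\le C\eps^{\frac\alpha2-1}k(r)\|f\|_{0,q}.
\end{equation}
Insert \eqref{v0}--\eqref{R0} in \eqref{ito} and use $\eps^{1/2}\le\eps^{\alpha/2}$.
\end{proof}

\subsection{The second order estimate}

\begin{proof}[Proof of \eqref{second}]
We keep \eqref{ito}, \eqref{v0} and \eqref{J2}, and improve the bounds for the other two terms.

\smallskip\noindent{\it i) The slow drift.} Since $\int\nabla\gn(A_{s,t}(x),x-z)\dif z=0$,
\begin{align*}
\nabla_xv={}&\int\nabla_xZ_{s,t}(x,z)(w^z_r-w^x_r)\dif z\\
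&+w^x_r\int\big[\nabla\gn(A_{s,t}(z),x-z)-\nabla\gn(A_{s,t}(x),x-z)\big]\dif z .
\end{align*}
By \eqref{wx} and \eqref{gauss}, $|J_1(s)|\le CM_N\tau^{(\alpha-1)/2}\e^{-\gamma r}$. Its integral is at most $CM_N\eps^{(1+\alpha)/2}\le CM_N\eps^\alpha$.

\smallskip\noindent{\it ii) The centred part of $R_s$.} For all $x$ and $z$, Lemma \ref{semi} gives
\[
|w^z_r|_{\theta/2,q'}\le Cr^{-\theta/4}\e^{-\gamma r},\qquad|\sL^xw^z_r|_{\theta/2,q'}\le Cr^{\theta/4-1}\e^{-\gamma r}.
\]
We bound $\sL^xw^z_r$ and $\sL^zw^z_r$ separately. Since $\theta\le\alpha$, we obtain
\begin{equation}\label{Rtheta}
\|R_s\|_{\theta/2,q'}\le C\eps^{-1}k(r).
\end{equation}
The function $R_s-\Pi R_s$ is continuous and centred, and it also satisfies \eqref{R0} and \eqref{Rtheta}. Apply \eqref{first} to it at time $s$, with indices $(\theta/2,q')$, the same reference family and the same $D$. This gives
\[
|\E(R_s-\Pi R_s)(X_s,Y_s)|\le CM_N\eps^{-1}k(r)\big[\eps^\alpha+\e^{-\gamma s/\eps}+\cK D(s)\big].
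\]
The integral over $[0,t]$ is at most $CM_N[\eps^\alpha+\e^{-\gamma t/\eps}+\cK D(t)]$.

\smallskip\noindent{\it iii) The averaged part of $R_s$.} We have $\zeta^z(w^z_r)=\zeta^z(\dot w^z_r)=0$, and $\zeta^x(\sL^xw^z_r)=0$ by \eqref{dynkin}. Therefore
\[
\Pi R_s(x)=\int\cE_{s,t}(x,z)\,(\zeta^x-\zeta^z)(w^z_r)\dif z+\frac1\eps\int Z_{s,t}(x,z)H_r(x,z)\dif z ,
\]
with $H_r$ as in Lemma \ref{anti}. By Lemma \ref{stab}, \eqref{P0} and \eqref{E}, the first integral is bounded by $C\tau^{\alpha-1}r^{-\theta/2}\e^{-\gamma r}$.

For $s>0$, the law of $X_s$ has a density by Lemma \ref{besov}. We apply Lemma \ref{sym}, using \eqref{H1}, \eqref{H2} and \eqref{sub}. The expectation of the second term at $x=X_s$ is bounded by
\[
C\eps^{-1}\e^{-\gamma r}\Big[(r^{-1}+r^{-1-\theta/2})\tau^\alpha+r^{-1}\tau^{\alpha/2}(1+\sqrt r)\,\omega_\eps(s)\Big].
\]
Substitute $\tau=\eps r$. Since $\theta\le\alpha$, every exponent of $r$ exceeds $-1$. Hence
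\[
|\E\,\Pi R_s(X_s)|\le C\eps^{-1}k(r)\big(\eps^\alpha+\eps^{\alpha/2}\omega_\eps(s)\big).
\]
Integration in $s$ completes the proof.
\end{proof}

\section{The non-linear system}\label{nonlin}

We assume (H$_1$)--(H$_3$) throughout this section. The threshold $\kappa_0$ will be decreased finitely many times.

\subsection{The averaged equation}

\begin{lemma}\label{wp}
If $\kappa_0$ is small enough, then \eqref{fix} has a unique solution in $\sN$, and
\[
\rho_{\beta,p}(\nu^\mu,\nu^{\mu'})\le C\rho_\alpha(\mu,\mu').
\]
The coefficients $\bar b,\bar\sigma$ are bounded, $\alpha$-H\"older in $x$ and $\rho_\alpha$-Lipschitz in $\mu$. Equation \eqref{ave} is weakly well posed.
\end{lemma}

\begin{proof}
For $\nu\in\sN$, the frozen coefficients belong to $\mathfrak F$. By Lemma \ref{stab},
\begin{equation}\label{zeta}
\rho_{\beta,p}(\zeta^{x,\mu,\nu},\zeta^{x',\mu',\nu'})\le C\big(|x-x'|^\alpha+\rho_\alpha(\mu,\mu')+\kappa\rho_{\beta,p}(\nu,\nu')\big).
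\end{equation}
Hence $\Theta_\mu\nu=\int\zeta^{x,\mu,\nu}\mu(\mathrm dx)$ satisfies
\[
\rho_{\beta,p}(\Theta_\mu\nu,\Theta_{\mu'}\nu')\le C\rho_\alpha(\mu,\mu')+C\kappa\rho_{\beta,p}(\nu,\nu').
\]
The range of $\Theta_\mu$ lies in the subset of $\sN$ defined by the moment bounds of Lemma \ref{semi}. This subset is complete for $\rho_{\beta,p}$, by tightness and uniform integrability. If $C\kappa\le\frac12$, the contraction principle proves the first assertion. The regularity of $\bar b,\bar\sigma$ then follows from (H$_3$) and \eqref{zeta}.

Let $(\mu_t)_{t\le T}$ be a flow in $\sP_2$ that is $\frac\alpha2$-H\"older for $\rho_\alpha$. Let $\Xi(\mu)_t$ be the marginal laws of \eqref{ave} with $\cL_{\bar X_t}$ replaced by $\mu_t$. Since the coefficients are bounded, $\Xi(\mu)$ is again such a flow, and its H\"older constant and second moments are bounded independently of $\mu$. The flows obeying these bounds form a complete space for $\sup_t\rho_\alpha$. On this space, It\^o's formula and \eqref{grad} give
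\[
\rho_\alpha(\Xi(\mu)_t,\Xi(\mu')_t)\le C_T\int_0^t(t-s)^{\frac\alpha2-1}\rho_\alpha(\mu_s,\mu'_s)\dif s .
\]
So an iterate of $\Xi$ is a contraction, and \eqref{ave} is weakly well posed.
\end{proof}

Let $(X^\eps,Y^\eps)$ be a solution of \eqref{sys}, with filtration $(\sF_t)$ and marginal laws $\mu^\eps_t,\nu^\eps_t$. Put $m(t)=\E|Y^\eps_t|^2$. It\^o's formula, localization and (H$_1$) give
\[
m(t)\le\e^{-c_2t/\eps}m(0)+\frac1\eps\int_0^t\e^{-c_2(t-s)/\eps}\big(c_2'm(s)+c_2''\big)\dif s .
\]
Taking the supremum over a bounded interval shows that $m\le R_0$. The same computation with $|y|^q$ then gives
\begin{equation}\label{mom}
\E\big[\jb{Y^\eps_t}^q\mid\sF_s\big]\le C\jb{Y^\eps_s}^q,\qquad s\le t,\quad q\ge2 .
\end{equation}
In particular, $\nu^\eps_t\in\sN$. By continuity of the paths and the moment bounds, $\mu^\eps_t$ and $\nu^\eps_t$ are continuous in $t$ for $\rho_\alpha$ and $\rho_{\beta,p}$. Thus Sections \ref{slow} and \ref{nonaut} apply to $(X^\eps,Y^\eps)$, with $M_N$ bounded in terms of the data.

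We shall use the notation
\begin{gather*}
b^\eps_t=b(\cdot,\mu^\eps_t,\cdot,\nu^\eps_t),\qquad\hat b_t=b(\cdot,\bar\mu_t,\cdot,\bar\nu_t),\qquad\bar b_t=\bar b(\cdot,\bar\mu_t),\\
\sigma^\eps_t=\sigma(\cdot,\mu^\eps_t,\nu^\eps_t),\qquad\bar\sigma_t=\bar\sigma(\cdot,\bar\mu_t),\qquad a^\eps_t=\sigma^\eps_t(\sigma^\eps_t)^*,\qquad\bar a_t=\bar\sigma_t\bar\sigma_t^* .
\end{gather*}
The \emph{reference family at time $t$} is $(F,G)(x,\bar\mu_t,\cdot,\bar\nu_t)$, $x\in\R^{d_1}$. Its averaging operator is denoted by $\Pi_t$, so that $\Pi_t\hat b_t=\bar b_t$.

\subsection{Convergence of the distributions}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
In steps i)--iii) we assume that, for $0\le s<t\le T$,
\begin{equation}\label{reg}
\rho_\alpha(\bar\mu_s,\bar\mu_t)\le C_T(t-s)^\alpha t^{-\alpha/2},\qquad\omega(\mu^\eps_t,\sqrt\eps)\le C_T(\eps/t)^{\alpha/2}.
\end{equation}
For $\alpha<1$ this holds by Lemmas \ref{besov} and \ref{time}. For $\alpha=1$ it is proved in step iv).

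Put $\Delta(t)=\eps^\alpha(t+\eps)^{-\alpha/2}$. Then
\begin{equation}\label{Delta}
\Delta(s)\le\Big(1+\frac{t-s}\eps\Big)^{1/2}\Delta(t)\quad\text{for }s\le t,\qquad\text{and hence}\quad\cK\Delta\le C\Delta .
\end{equation}
Define
\[
e_1(t)=\rho_\alpha(\mu^\eps_t,\bar\mu_t),\qquad e_2(t)=\sup_{\|f\|_{\alpha,\beta,p}\le1}\big|\E(f-\Pi_tf)(X^\eps_t,Y^\eps_t)\big| .
\]
These functions are bounded and lower semicontinuous. For every test function $f$,
\begin{equation}\label{split}
\E f(X^\eps_t,Y^\eps_t)-\bar m_t(f)=\E(f-\Pi_tf)(X^\eps_t,Y^\eps_t)+(\mu^\eps_t-\bar\mu_t)(\Pi_tf).
\end{equation}
By \eqref{Pi}, it follows that $\rho_{\beta,p}(\nu^\eps_t,\bar\nu_t)\le e_2(t)+Ce_1(t)$.

\smallskip\noindent{\it i) The slow inequality.} Let $u$ solve the backward equation with coefficients $\bar b_s,\bar a_s$ and terminal value $\phi$ at time $t$. By It\^o's formula, $(\mu^\eps_t-\bar\mu_t)(\phi)$ equals
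\[
\int_0^t\E\Big[(b^\eps_s-\hat b_s)\cdot\nabla u+\tfrac12(a^\eps_s-\bar a_s):\nabla^2u+(\hat b_s-\bar b_s)\cdot\nabla u\Big](s,X^\eps_s,Y^\eps_s)\dif s .
\]
The first two terms are controlled by (H$_3$). The third is $f-\Pi_sf$ for $f=\hat b_s\cdot\nabla u(s,\cdot)$, so its expectation is bounded by $C\|\nabla u(s,\cdot)\|_\alpha e_2(s)$. By \eqref{grad},
\begin{equation}\label{S0}
|(\mu^\eps_t-\bar\mu_t)(\phi)|\le C_T\int_0^t\min\Big\{\frac{\|\phi\|_\infty}{t-s},\frac{\|\phi\|_\alpha}{(t-s)^{1-\alpha/2}}\Big\}(e_1+e_2)(s)\dif s .
\end{equation}
In particular,
\begin{equation}\label{S}
e_1(t)\le C_T\int_0^t(t-s)^{\frac\alpha2-1}(e_1+e_2)(s)\dif s .
\end{equation}

\smallskip\noindent{\it ii) The fast inequality.} Take the reference family at time $t>0$. By (H$_3$), Lemma \ref{wp} and \eqref{reg}, condition \eqref{D} holds with
\begin{equation}\label{Dt}
D_t(s)=C\big(e_1(s)+\kappa e_2(s)\big)+C_T(t-s)^\alpha t^{-\alpha/2}.
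\end{equation}
The last term contributes at most $C_T(\eps\wedge t)^\alpha t^{-\alpha/2}\le C_T\Delta(t)$ to $\cK D_t(t)$. Also, \eqref{reg} and $\omega\le2$ give $\eps^{\alpha/2}\omega_\eps\le C_T\Delta$. Apply \eqref{second} with $\theta=\alpha\wedge\beta$ and $q=p$. Using \eqref{Pi} and \eqref{Delta}, we get
\begin{equation}\label{F}
e_2(t)\le C_T\Delta(t)+C_0\e^{-\gamma t/\eps}+C_0\,\cK(e_1+\kappa e_2)(t).
\end{equation}
Here $C_0$ and $\gamma$ depend only on the data. We keep them fixed until \eqref{ee}.

\smallskip\noindent{\it iii) Closing the inequalities.} Put $c_*=\int_0^\infty k(r)\big((1+r)^{1/2}+\e^{\gamma r/2}\big)\dif r$, and require $C_0c_*\kappa_0\le\frac12$. For $\Lambda\ge1$, let
\[
A=\sup_{t\le T}\frac{\e^{-\Lambda t}e_1(t)}{\Delta(t)}<\infty,\qquad U(t)=C_T(1+A)\e^{\Lambda t}\Delta(t)+C_0\e^{-\gamma t/(2\eps)}.
\]
By \eqref{Delta}, $\cK U\le c_*U$. For a suitable $C_T$ independent of $\Lambda$, \eqref{F} gives $e_2\le U+C_0\kappa\,\cK e_2$. Taking the supremum of $e_2/U$, we find that $e_2\le2U$.

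We insert this in \eqref{S} and use the two bounds
\begin{align}
\int_0^t(t-s)^{\frac\alpha2-1}\e^{-\Lambda(t-s)}\Delta(s)\dif s&\le C\Lambda^{-\alpha/2}\Delta(t),\label{el1}\\
\int_0^t(t-s)^{\frac\alpha2-1}\e^{-\gamma s/(2\eps)}\dif s&\le C\eps(t+\eps)^{\frac\alpha2-1}\le C\Delta(t).\label{el2}
\end{align}
Both follow by splitting the integral at $t/2$. For \eqref{el1}, use $\Delta(s)\le2\Delta(t)$ on $[t/2,t]$, the bound $\int_0^t\Delta\le2t\Delta(t)$, and $t^{\alpha/2}\e^{-\Lambda t/2}\le C\Lambda^{-\alpha/2}$. The last inequality in \eqref{el2} uses $\alpha\le1$.

We obtain $A\le C_T\Lambda^{-\alpha/2}(1+A)+C_T$. Choosing $\Lambda$ large gives $A\le C_T$. Thus
\begin{equation}\label{ee}
e_1(t)\le C_T\Delta(t),\qquad e_2(t)\le C_T\Delta(t)+2C_0\e^{-\gamma t/(2\eps)}.
\end{equation}
Insert \eqref{ee} in \eqref{S} once more. Since $\int_0^t(t-s)^{\alpha/2-1}s^{-\alpha/2}\dif s$ is a constant, \eqref{el2} yields \eqref{es1}.

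By \eqref{Dt} and \eqref{ee}, for any kernel $k$ as above and with a smaller $\gamma$ on the right,
\begin{equation}\label{KD}
\cK D_t(t)\le C_T\Delta(t)+C\e^{-\gamma t/\eps}.
\end{equation}
Now let $\theta$ and $q$ be arbitrary. Apply \eqref{second} with indices $(\theta\wedge\alpha\wedge\beta,q)$ to the first term in \eqref{split}, and apply \eqref{Pi} and \eqref{ee} to the second. This proves \eqref{es2}. The proof is now complete for $\alpha<1$.

\smallskip\noindent{\it iv) Proof of \eqref{reg} for $\alpha=1$.} We first show that, when $\alpha<1$,
\begin{equation}\label{tv}
\|\mu^\eps_t-\bar\mu_t\|_{\TV}\le C_T(\eps/t)^\alpha\log(2+t/\eps),\qquad\eps\le t\le T .
\end{equation}
Let $\|\phi\|_\infty\le1$ and $\ell=\eps/\sqrt t\le1$. Let $\phi_\ell$ be the mollification of $\phi$ at radius $\ell$, so that $\|\phi_\ell\|_\alpha\le C\ell^{-\alpha}$. By Lemma \ref{besov},
\[
|(\mu^\eps_t-\bar\mu_t)(\phi-\phi_\ell)|\le\omega(\mu^\eps_t,\ell)+\omega(\bar\mu_t,\ell)\le C_T(\eps/t)^\alpha .
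\]
By \eqref{ee}, $(e_1+e_2)(s)\le C_T(\eps/s)^\alpha$. So \eqref{S0} bounds $|(\mu^\eps_t-\bar\mu_t)(\phi_\ell)|$ by $C_T(\eps/t)^\alpha\log(2+t/\ell^2)$. This proves \eqref{tv}.

Now let $\alpha=1$. The hypotheses also hold with exponent $3/4$, so all the results above are available for that exponent. In particular, $\rho_{3/4}(\bar\mu_s,\bar\mu_t)\le C_T(t-s)^{3/4}t^{-3/8}$. By Lemma \ref{wp}, Lemma \ref{lip} applies to $\bar X$ and gives $\omega(\bar\mu_t,\ell)\le C_T\ell t^{-1/2}$. Lemma \ref{time} with exponent $1$ then gives the first half of \eqref{reg}. For $t\ge\eps$, \eqref{tv} with exponent $3/4$ gives
\[
\omega(\mu^\eps_t,\sqrt\eps)\le\omega(\bar\mu_t,\sqrt\eps)+2\|\mu^\eps_t-\bar\mu_t\|_{\TV}\le C_T(\eps/t)^{1/2}.
\]
For $t<\eps$ this bound is trivial. Hence \eqref{reg} holds, and steps i)--iii) apply with $\alpha=1$.
\end{proof}

\subsection{Strong convergence}

By decreasing $\alpha$, we may assume in this subsection that $\alpha\le\frac12$.

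\begin{lemma}\label{fluct}
Let $f_t(x,y)$ be jointly measurable, with $\Pi_tf_t=0$ and $\|f_t\|_{\alpha,\beta,p}\le1$ for all $t\le T$. Put $I_{s,t}=\int_s^tf_u(X^\eps_u,Y^\eps_u)\dif u$. Then for every $q>2$,
\[
\Big\|\sup_{t\le T}|I_{0,t}|\Big\|_{L^q}\le C_T\,\eps^\alpha .
\]
\end{lemma}

\begin{proof}
Write $\E_s=\E[\,\cdot\mid\sF_s]$. Fix $s<t$ and an event $O\in\sF_s$ of positive probability. Under $\mathbb P(\cdot\mid O)$, the increments of $(W^1,W^2)$ after time $s$ are still Brownian. So the shifted process $(X^\eps_{s+\cdot},Y^\eps_{s+\cdot})$ satisfies the assumptions of Section \ref{nonaut} on $[0,t-s]$. Its coefficients still contain the unconditional laws. Hence \eqref{D} holds with the reference family at time $t$ and with $D=D_t(s+\cdot)$.

We have $\cK D(t-s)\le\cK D_t(t)$, and $M_N\le C\E[\jb{Y^\eps_s}^N\mid O]$ by \eqref{mom}. Lemma \ref{besov}, applied under $\mathbb P(\cdot\mid O)$, gives $\eps^{\alpha/2}\omega_\eps\le C_TM_N\Delta$. Since $O$ is arbitrary, \eqref{second} and \eqref{KD} imply
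\[
|\E_sf_t(X^\eps_t,Y^\eps_t)|\le C_T\jb{Y^\eps_s}^N\big(\Delta(t-s)+\e^{-\gamma(t-s)/\eps}\big)\quad\text{a.s.}
\]
With $\tau=t-s$, we therefore have
\begin{equation}\label{cond}
\|\E_sI_{s,t}\|_{L^q}\le C_T\big(\eps^\alpha\tau^{1-\alpha/2}+\eps\big),\qquad\|I_{s,t}\|_{L^q}\le C\tau .
\end{equation}

We claim that $\|I_{s,t}\|_{L^q}\le C_T\eps^\alpha\sqrt\tau$. For $\tau\le\eps$, this follows from the second bound in \eqref{cond}. Otherwise choose $n$ with $2^{-n}\tau\in(\eps/2,\eps]$. Let $\pi_j$ be the partition of $[s,t]$ into $2^j$ equal intervals, and put $S_j=\sum_{[u,v]\in\pi_j}\E_uI_{u,v}$. With $m=(u+v)/2$,
\[
S_{j+1}-S_j=\sum_{[u,v]\in\pi_j}(\E_m-\E_u)I_{m,v},\qquad I_{s,t}-S_n=\sum_{[u,v]\in\pi_n}(I_{u,v}-\E_uI_{u,v}).
\]
Both are sums of martingale differences. The inequalities of Burkholder and Minkowski, together with \eqref{cond}, give
\[
\|I_{s,t}\|_{L^q}\le C_T\sum_{j=0}^n2^{j/2}\big(\eps^\alpha(2^{-j}\tau)^{1-\alpha/2}+\eps\big)\le C_T\big(\eps^\alpha\tau^{1-\alpha/2}+\sqrt{\eps\tau}\big).
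\]
This proves the claim. Since $q>2$, Kolmogorov's criterion gives the bound for the supremum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The drift $\bar b_t$ is bounded, and $\bar\sigma_t$ is bounded, Lipschitz and uniformly non-degenerate. By \cite{V}, the equation with these coefficients has a unique strong solution $\bar X$ driven by $W^1$ and started at $\xi$. Its marginal laws are $\bar\mu_t$, so it solves \eqref{ave}.

Let $\bar P_{s,t}$ be its transition operators, and put $v(s,\cdot)=\int_s^T\e^{-\lambda(t-s)}\bar P_{s,t}\bar b_t\dif t$. This is the classical solution of
\[
\partial_sv+\tfrac12\bar a_s:\nabla^2v+\bar b_s\cdot\nabla v+\bar b_s=\lambda v,\qquad v(T,\cdot)=0 .
\]
By \eqref{grad}, we can fix $\lambda$ so large that $\|\nabla v\|_\infty+\|\nabla^2v\|_\infty\le\frac12$. Put $\Psi(t,x)=x+v(t,x)$ and $f_t=\nabla\Psi(t,\cdot)(\hat b_t-\bar b_t)$. Then $\Pi_tf_t=0$ and $\|f_t\|_{\alpha,\beta,p}\le C$. With the functions evaluated along the respective processes, It\^o's formula gives
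\begin{align*}
\dif\Psi(t,\bar X_t)&=\lambda v\dif t+\nabla\Psi\,\bar\sigma_t\dif W^1_t,\\
\dif\Psi(t,X^\eps_t)&=\lambda v\dif t+\nabla\Psi\,\bar\sigma_t\dif W^1_t+f_t\dif t\\
&\quad+\big[\nabla\Psi(b^\eps_t-\hat b_t)+\tfrac12(a^\eps_t-\bar a_t):\nabla^2v\big]\dif t+\nabla\Psi(\sigma^\eps_t-\bar\sigma_t)\dif W^1_t .
\end{align*}
By (H$_3$), \eqref{mom}, \eqref{ee} and the Burkholder--Davis--Gundy inequality, the integrals in the last line have $L^q(\Omega;C[0,T])$ norm at most
\[
C_T\Big(\int_0^T(e_1+e_2)^2\dif t\Big)^{1/2}\le C_T\big(\eps^\alpha+\eps^{1/2}\big)\le C_T\,\eps^\alpha .
\]
For $q>2$, Lemma \ref{fluct} gives the same bound for the integral of $f_t$. The functions $v$ and $\nabla\Psi\,\bar\sigma_t$ are Lipschitz in $x$, and $|\Psi(t,x)-\Psi(t,z)|\ge\frac12|x-z|$. Therefore
\[
\E\sup_{s\le t}|X^\eps_s-\bar X_s|^q\le C_T\,\eps^{\alpha q}+C_T\int_0^t\E|X^\eps_s-\bar X_s|^q\dif s .
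\]
Both sides are finite by \eqref{mom}. Gronwall's lemma gives \eqref{es3} for $q>2$, and hence for all $q\ge1$.
\end{proof}

\section{Optimality of the orders}\label{lower}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\alpha<1$, let $\Phi(u)=\sum_{n\ge0}2^{-n\alpha}\cos(2^nu)$ be the Weierstrass function. For $\alpha=1$, keep only the term $n=0$, here and below. In both cases $\|\Phi\|_\alpha<\infty$. Take $\sigma=I$, $G=1$ and
\[
F(x,y)=\Phi(x_1)-y,\qquad b(x,y)=\big(0,\ \Phi(x_1)(\Phi(x_1)-y)\big).
\]
Let $\xi=(V_0,0)$ and $\eta=\Phi(V_0)$, where $V_0$ is uniform on $[0,2\pi]$. Then (H$_1$)--(H$_3$) hold with $p=1$ and $\kappa=0$.

The frozen invariant measure is Gaussian with mean $\Phi(x_1)$ and variance $\frac12$, so $\bar b=0$. Write $W^1=(W',W'')$ and $V_t=V_0+W'_t$. Then $\bar X_t=(V_t,W''_t)$ and $X^\eps_t=\bar X_t+(0,I_t)$, where
\[
I_t=\int_0^t\Phi(V_s)\big(\Phi(V_s)-Y^\eps_s\big)\dif s,\qquad Y^\eps_s=\int_0^\infty\e^{-r}\Phi\big(V_{(s-\eps r)^+}\big)\dif r+O_s ,
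\]
and $O_s=\eps^{-1/2}\int_0^s\e^{-(s-u)/\eps}\dif W^2_u$. The processes $V$, $W''$ and $O$ are independent. The process $\Phi(V)$ is stationary, with covariance
\[
\mathsf c(u)=\E\big[\Phi(V_s)\Phi(V_{s+u})\big]=\frac12\sum_n4^{-n\alpha}\e^{-4^nu/2}.
\]
This function is positive and decreasing. Moreover, $\mathsf c(0)-\mathsf c(\eps)\ge c\,\eps^\alpha$. For $\alpha<1$, this follows by keeping the term with $4^n\eps\in[1,4)$. For $\alpha=1$ it is immediate.

Let $\eps\le t/2$. Restricting the integral to $r\ge1$ and $s\ge\eps$ gives
\begin{equation}\label{mean}
\E I_t=\int_0^t\!\int_0^\infty\e^{-r}\big(\mathsf c(0)-\mathsf c((\eps r)\wedge s)\big)\dif r\dif s\ge c\,t\,\eps^\alpha .
\end{equation}
Conditioning on $V$ and using $\E O_sO_u\ge0$, we also have
\[
\E I_t^2\ge\int_0^t\!\!\int_0^t\mathsf c(|s-u|)\,\E[O_sO_u]\dif s\dif u\ge\mathsf c(t)\,\E\Big(\int_0^tO_s\dif s\Big)^2=\mathsf c(t)\,\eps\int_0^t(1-\e^{-s/\eps})^2\dif s .
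\]
These two bounds prove the lower bound for the strong error.

Since $W''$ is independent of $I$,
\[
\E\phi(X^\eps_t)-\E\phi(\bar X_t)=\e^{-t/2}\,\E\sin I_t\ge\e^{-t/2}\big(\E I_t-\tfrac16\E|I_t|^3\big).
\]
By \eqref{es3}, $\E|I_t|^3=O(\eps^{3(\alpha\wedge1/2)})=o(\eps^\alpha)$. So \eqref{mean} gives the lower bound for the slow law.

Finally, $\bar\nu_t(|\cdot|^2)=\mathsf c(0)+\frac12$ and $\E O_t^2\le\frac12$. Hence
\[
\bar\nu_t(|\cdot|^2)-\E|Y^\eps_t|^2\ge\int_0^\infty\!\!\int_0^\infty\e^{-r-r'}\Big(\mathsf c(0)-\mathsf c\big(|(\eps r)\wedge t-(\eps r')\wedge t|\big)\Big)\dif r\dif r'\ge c\,\eps^\alpha ,
\]
where the last step keeps only the region $r\le1$, $r'\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} A. Aleksian and M. Ottobre, Averaging for multi-scale McKean--Vlasov equation. arXiv:2611.20224.

\bibitem{AB} S. R. Anugu and V. S. Borkar, Strong and weak quantitative estimates in slow-fast diffusions using filtering techniques. arXiv:2505.07093.

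\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Approximation of SDEs: a stochastic sewing approach. Probab. Theory Related Fields 181 (2021).

\bibitem{DF} A. Debussche and N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. J. Funct. Anal. 264 (2013).

\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes. Bernoulli 16 (2010).

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains. In: Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011.

\bibitem{HHLY} W. Hong, S. Hu, W. Liu and S. Yang, Asymptotics of multi-scale McKean--Vlasov diffusions with super-linear kernels: a lifted semigroup approach. arXiv:2604.22510.

\bibitem{HLX} Y. Hou, Y. Li and L. Xie, Asymptotic limit of fully coupled multi-scale non-linear stochastic system: the non-autonomous approximation method. arXiv:2412.13430.

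\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations. Kybernetika 4 (1968).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients. Math. USSR Izv. 16 (1981).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type. Amer. Math. Soc., 1968.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications. Electron. J. Probab. 25 (2020).

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2. Ann. Probab. 31 (2003).

\bibitem{PU} M. Peligrad and S. Utev, A new maximal inequality and invariance principle for stationary sequences. Ann. Probab. 33 (2005).

\bibitem{RSX} M. R\"ockner, X. Sun and L. Xie, Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients. arXiv:1907.09256.

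\bibitem{RX} M. R\"ockner and L. Xie, Averaging principle and normal deviations for multiscale stochastic systems. Comm. Math. Phys. 383 (2021).

\bibitem{SWY} Y. Sheng, F. Wu and G. Yin, On fast-slow mean-field forward-backward stochastic systems. arXiv:2609.28902.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, Multidimensional Diffusion Processes. Springer, 1979.

\bibitem{V} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations. Math. USSR Sb. 39 (1981).

\bibitem{XQ} J. Xiang and H. Qiao, Averaging principles for nonautonomous multiscale McKean--Vlasov stochastic systems. arXiv:2606.12820.

\bibitem{XZ} L. Xie and X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

\end{thebibliography}

\end{document}
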